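\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Equivariant Cohomology and the Independence of Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{A1} Atiyah answered a question of Berry and Robbins by producing a continuous map
\[
f:C_n(\R^3)\rightarrow U(n)/T^n
\]
which commutes with the symmetric group $\Sigma_n$. A point on the left is a list of $n$ distinct points of $\R^3$, a point on the right is a list of $n$ mutually orthogonal lines in $\C^n$, and $\Sigma_n$ reorders the lists. The map also commutes with $SO(3)$, which moves the lines through the irreducible representation $V=\C^n$ of $SU(2)$. A second map with these properties was obtained from Nahm's equations in \cite{AB}. In what follows $f$ may be any such map.

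All cohomology will have rational coefficients. For a $G$-space $X$ we write $X_G=EG\times_G X$ and $H_G^*(X)=H^*(X_G)$. When $G=SO(3)$ this is an algebra over $H^*(BG)=\Q[u]$, where $u$ has degree $4$. The purpose of this note is to give a simpler proof of the main theorem of \cite{A2}.\medskip

\noindent\textbf{Theorem 1 (Atiyah).\quad The map}
\[
f^*:H^*_{SO(3)}(U(n)/T^n,\Q)\rightarrow H^*_{SO(3)}(C_n(\R^3),\Q)
\]
\textbf{is injective, and some power of $u$ annihilates its cokernel.}\medskip

The proof in \cite{A2} starts from the fact that both sides are free modules, and so does mine. It then replaces $SO(3)$ by a circle, determines the fixed sets of the circle in the two spaces, matches their components, applies the localisation theorem to each space, and finally returns to $SO(3)$ by taking Weyl group invariants.

All of these later steps can be replaced by one observation. Put $u=1$, so that $f^*$ becomes a homomorphism between two algebras of dimension $n!$. Any character of the target sends the Chern classes of the $n$ lines to the weights of $V$, and \textbf{these weights are distinct}. Permuting them gives $n!$ different characters of the image of $f^*$, so the image is everything. No fixed point is needed, and the only thing we have to know about the configuration space is its Betti numbers.

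Counting characters in this way is the classical method of Galois theory, and the model for the argument is the principle that an equivariant homomorphism between Galois algebras is an isomorphism (see \cite{CHR}). It is also well known that the cohomology of a flag bundle is the splitting algebra of a Chern polynomial; for the Galois theory of such algebras see \cite{EL}. The specialisation of the equivariant parameter to $1$ was used for configuration spaces by Moseley \cite{M}, who identifies the resulting algebra by localisation. None of these results is assumed here, and what I believe to be new is only the application of the count to $f$.

Theorem 1 is proved in \S 2. In \S 3, which is a supplement and plays no part in that proof, we shall see that the least power of $u$ which annihilates the cokernel has exponent $\lfloor (n-1)^2/4\rfloor$. The variants in \cite{A2} for Grassmannians and for $K$-theory will not be considered.

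\section{Counting characters}

It is convenient to work with $G=SU(2)$. This changes nothing, because the fibre $B(\mathbb{Z}/2)$ of $X_{SU(2)}\rightarrow X_{SO(3)}$ has the rational cohomology of a point. After rescaling we have $u=t^2$, where $t$ is the Chern class of the standard character of the maximal torus of $G$. Put
\[
A=H_G^*(U(n)/T^n),\qquad B=H_G^*(C_n(\R^3)).
\]
The group $\Sigma_n$ acts on $A$ and $B$ by $\Q[u]$-algebra automorphisms, and $f^*:A\rightarrow B$ commutes with it.

We first recall why
\begin{equation}
\textbf{$A$ and $B$ are commutative, and are free $\Q[u]$-modules of rank $n!$.}\tag{2.1}
\end{equation}
Forgetting the lines, or the points \cite{FN}, one at a time presents each of our spaces as a tower of fibrations. For $k=1,\dots,n$ the fibres are $\C P^{k-1}$ in the first case, and $\R^3$ with $k-1$ points removed in the second. These are simply connected, and their cohomology lies in even degrees and has total dimension $k$. Now the Serre spectral sequence over a simply connected base collapses if base and fibre have only even cohomology. Hence each of our two spaces $X$ has only even cohomology, of total dimension $n!$. The same collapse for $X_G\rightarrow BG$ shows that $H_G^*(X)$ is even, and is free on homogeneous lifts of a basis of $H^*(X)$. This is (2.1).

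Next let $x_1,\dots,x_n\in A$ be the equivariant Chern classes of the tautological line bundles on $U(n)/T^n$. They are permuted by $\Sigma_n$, say $wx_i=x_{w(i)}$. The sum of these line bundles is the product bundle with fibre $V$, whose weights are $n-1,n-3,\dots,1-n$. So, with $z$ an indeterminate, the Whitney formula gives
\begin{equation}
\prod_{i=1}^n(z+x_i)=\prod_{m=n-1,\,n-3,\,\dots,\,1-n}(z+mt).\tag{2.2}
\end{equation}
The right side is even in $t$, and is to be read as a polynomial in $z$ and $u$.

By (2.1), $f^*$ is given in homogeneous bases by an $n!\times n!$ matrix $M(u)$ over $\Q[u]$. Then $M(1)$ is the matrix of the induced homomorphism of algebras
\[
A/(u-1)A\rightarrow B/(u-1)B.
\]
Call its image $D$. The target is a non-zero commutative $\Q$-algebra of finite dimension, so it has a character, that is, an algebra homomorphism $\phi$ to $\C$ (divide by a maximal ideal and embed the resulting number field). Put $\lambda_i=\phi(f^*x_i)$. Applying $\phi f^*$ to (2.2) we get
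\[
\prod_i(z+\lambda_i)=\prod_m(z+m),
\]
so \textbf{the $\lambda_i$ are distinct}. For $w\in\Sigma_n$ the character $\phi\circ w$ sends $f^*x_i$ to $\lambda_{w(i)}$. These $n!$ characters therefore have different restrictions to $D$. But distinct characters of an algebra are linearly independent (Dedekind's lemma), and so $\dim_\Q D\geq n!$. In other words
\begin{equation}
\det M(1)\neq 0.\tag{2.3}
\end{equation}

Since $f^*$ preserves degrees, $\det M(u)$ is homogeneous. By (2.3) it equals $cu^d$ with $c\neq 0$. Hence $f^*$ is injective, and by Cramer's rule its image contains $u^dB$. This proves Theorem 1.

\section{The power of $u$}

We now ask for the smallest power of $u$ that will do in Theorem 1. Put
\[
N=\binom n2,\qquad l=\lfloor n/2\rfloor,\qquad\text{so that}\qquad N-l=2\lfloor (n-1)^2/4\rfloor .
\]
For this we need three standard facts about ordinary cohomology, the first from \cite{C} and the other two from \cite{Bo}.

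\begin{enumerate}
\item[(a)] The ring $H^*(C_n(\R^3))$ is generated by the classes $y_{ij}$ pulled back from the generator of $H^2(S^2)$ by taking the direction from the $i$-th point to the $j$-th. They satisfy $y_{ji}=-y_{ij}$ and $wy_{ij}=y_{w(i)w(j)}$.

\item[(b)] If $\Sigma_r\subset\Sigma_n$ permutes $r$ of the indices, its invariants in $H^*(U(n)/T^n)$ form the cohomology of $U(n)/(U(r)\times T^{n-r})$. They therefore vanish above degree $2N-r(r-1)$.

\item[(c)] The ring $H^*(U(n)/T^n)$ is generated by the Chern classes of the $n$ lines. An alternating polynomial is divisible by the Vandermonde determinant, so there is no non-zero alternating class below degree $2N$.
\end{enumerate}

\noindent By \S 2 the ordinary cohomology rings are $A/uA$ and $B/uB$. Since $u$ has degree $4$, the $y_{ij}$ lift uniquely to $B$. The lifts, which we denote by the same letters, have the same symmetries, and by induction on degree they generate $B$ as a $\Q[u]$-algebra.

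Consider first a product $b$ of $k$ of the $y_{ij}$. Let $e\geq 0$ be least such that $u^eb=f^*a$ for some $a\in A$, and suppose that $e>0$. Then $a\notin uA$, since otherwise we could cancel $u$ in the free module $B$. Now $b$ involves at most $2k$ indices, so it is fixed by a subgroup $\Sigma_r$ with $r=\max(n-2k,0)$. As $f^*$ is injective this subgroup also fixes $a$, which has degree $2k+4e$. By (b) we get $2k+4e\leq 2N-r(r-1)$. Since $\binom r2\geq\lfloor r/2\rfloor\geq l-k$, it follows that
\begin{equation}
2e\leq N-k-\binom r2\leq N-l.\tag{3.1}
\end{equation}
The products $b$ span $B$ over $\Q[u]$, so $u^{(N-l)/2}$ annihilates the cokernel.

To see that no smaller power does so, take the alternating class of degree $2l$
\[
p=\sum_{w\in\Sigma_n}\operatorname{sgn}(w)\,w(y_{12}y_{34}\cdots y_{2l-1,2l})\in B.
\]
Map $(S^2)^l$ to $C_n(\R^3)$ by putting the points $2i-1$ and $2i$ at $c_i\pm v_i$, where $v_i\in S^2$ and the centres $c_i$ are fixed and far apart. If $n$ is odd the last point is kept at a further distant position. In ordinary cohomology $y_{ij}$ pulls back to zero unless $\{i,j\}$ is one of these $l$ pairs. So only the $2^l\,l!$ permutations which preserve the set of pairs contribute to the pull-back of $p$, and they all contribute the same generator of $H^{2l}((S^2)^l)$. Thus $p\neq 0$.

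Suppose now that $u^ep=f^*a$. Then $a$ is non-zero, alternating and of degree $2l+4e$. Dividing it by the largest possible power of $u$ we obtain a non-zero alternating class in $A/uA$, and (c) gives $2l+4e\geq 2N$. Together with (3.1) this establishes\medskip

\noindent\textbf{Theorem 2.\quad The cokernel of $f^*$ is annihilated by $u^e$ if and only if}
\[
e\geq\lfloor (n-1)^2/4\rfloor .
\]

\noindent\textbf{Remarks}

\begin{enumerate}
\item For $n=2$ the map $f^*$ is an isomorphism. For $n=3$ the bases of $A$ and $B$ have degrees $0,2,2,4,4,6$ and $0,2,2,2,4,4$. The cokernel is then one-dimensional, and is spanned by $p=2(y_{12}+y_{23}+y_{31})$.

\item The argument of \S 2 applies unchanged to an $SO(3)\times\Sigma_n$-map into $U(n)/T^n$ from any space whose cohomology is even and of total dimension $n!$.

\item One way to obtain a character $\phi$ is to restrict to a configuration on the axis of the maximal torus and put $t=1$. The $\phi\circ w$ then correspond to the $n!$ fixed components which appear in \cite{A2}. The proof is shorter because any $\phi$ will serve, and the equality of the two ranks takes the place of localisation.
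\end{enumerate}

\end{document}
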